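# A QCD Debye mass across mass thresholds: finite density, electroweak exchange and 3-loop decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dependence of the QCD Debye mass on quark masses has been known at 2-loop order, at zero density and with an incomplete electroweak sector. We improve on this in three ways. At 3-loop order, we determine the effect of a heavy quark of mass $M$ to all orders in $T/M$, and find that it decouples as a power rather than exponentially. At 2-loop order, we allow for arbitrary masses and chemical potentials, both for quarks and for coloured scalars. Finally, we complete the 2-loop Standard Model result in the Higgs phase, keeping all masses and establishing gauge independence.

## 1. Introduction

A colour charge immersed in a plasma polarizes its surroundings, so that its field dies out beyond a distance $1/m_E\sim 1/(gT)$. Here $g$ is the strong coupling and $T$ the temperature. Every coloured species that is thermally excited takes part in this screening. The Debye mass $m_E$ therefore changes whenever the temperature, or a chemical potential, passes a mass threshold.

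Such thresholds are crossed in the early universe, where $m_E$ enters the annihilation and scattering rates of coloured particles [1]. For this reason Laine, Schicho and Schröder [2] computed $m_E^2$ with massive quarks at 2-loop order. Their result is restricted to vanishing chemical potentials, and of the electroweak exchanges it retains only the physical Higgs boson, treated as massless. Heavy quarks drop out of it exponentially. The inclusion of scalar fields was suggested there as a future task.

Here we lift these restrictions, add scalars, and show that exponential decoupling ends at the next order. Section 2 defines the quantity and summarizes what is known about it. The computation is explained in sec. 3, the results are collected and checked in sec. 4, and sec. 5 lists what remains open. Three appendices contain the technical details.

## 2. Formulation of the problem

Screening lengths are non-perturbative beyond leading order [3]. As in ref. [2], we consider instead the mass parameter of the dimensionally reduced theory [4],

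$$
\mathcal L_{\rm EQCD}=\tfrac14F^a_{ij}F^a_{ij}+\tfrac12(D_iA_0)^a(D_iA_0)^a+\tfrac12m_E^2A_0^aA_0^a+\dots \tag{2.1}
$$

Let $\Pi(p^2)$ be the static $A_0$ self-energy in the background field gauge [5]. It is Taylor-expanded in $p$ before the loops are evaluated in $d=3-2\epsilon$ dimensions. The matching condition is that $p^2+\Pi(p^2)$ vanish at $p^2=-m_E^2$:

$$
m_E^2=\Pi(0)-m_E^2\,\Pi'(0)+\tfrac12m_E^4\,\Pi''(0)+\dots \tag{2.2}
$$

For massless quarks, $m_E^2$ is known at two loops [6], also with chemical potentials [7]. At three loops it has been reduced to master sum-integrals [8] and evaluated for Yang–Mills theory [9], and recently for the symmetric phase of the Standard Model [10]. None of these works contains mass thresholds. To our knowledge, ref. [2] remains the most accurate result that does.

Our method is to extract $\Pi(0)$ from the effective potential of a constant background,

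$$
V=V(0)+\tfrac12\,\Pi(0)\,A_0^2+O(A_0^3),\qquad A_0^2\equiv A_0^aA_0^a . \tag{2.3}
$$

The 2-loop QCD potential has been studied for massless [11] and massive [12] quarks. We derive the terms that we need in a form suited to eq. (2.2).

Take the gauge group SU($N$), with $d_A=N^2-1$, and a representation with index $T_R$ and Casimir $C_R$. For quarks these are $\frac12$ and $C_F=d_A/(2N)$. A diagonal background $a\equiv gA_0^cT^c={\rm diag}(a_k)$ shifts the chemical potential of colour $k$ from $\mu$ to $\mu+ia_k$. Denote $\partial_\mu$ by a dot. Since ${\rm tr}\,a=0$ and ${\rm tr}\,a^2=g^2T_RA_0^2$, a loop along which colour is unchanged gives

$$
V=\sum_kY(\mu+ia_k)\quad\Rightarrow\quad\Pi(0)=-g^2T_R\,\ddot Y . \tag{2.4}
$$

If a gluon is exchanged, we also use ${\rm tr}(T^caT^ca)=(C_R-N/2)\,{\rm tr}\,a^2$, and obtain

$$
V=g^2\sum_{c,k,l}|T^c_{kl}|^2X(\mu+ia_k,\mu+ia_l)\quad\Rightarrow\quad
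\Pi(0)=g^4T_R\big[N\partial_1\partial_2-C_R(\partial_1+\partial_2)^2\big]X . \tag{2.5}
$$

In $X(\mu_1,\mu_2)$ the gluon carries the imaginary chemical potential $\nu=\mu_1-\mu_2$. Matching requires us to expand in $\nu$ before integrating. If one integrates first, the soft region of the gluonic zero mode adds $|\nu|^{d-2}$ times a power series, and this part must be dropped.

## 3. Main steps of the computation

### 3.1. Gluon exchange at finite density

We write $\int_P=T\sum_{p_n}\int d^d\mathbf p/(2\pi)^d$, with $P=(p_n+i\mu,\mathbf p)$ and $\Delta_P=P^2+m^2$. For one quark flavour, define

$$
Z_j=\int_P\frac1{\Delta_P^j},\qquad r=\partial_\mu\!\int_P\ln\Delta_P,\qquad
H(\mu_1,\mu_2)=\int_{P,Q}\frac1{\Delta_P\Delta_QK^2},\quad K=P-Q . \tag{3.1}
$$

The massless bosonic counterpart of $Z_j$ is $\widehat Z_j$, taken at $\nu=0$ unless an argument is shown. With $p=\sqrt{\omega^2-m^2}$ and $n_\pm=n_F(\omega\mp\mu)$, we need two thermal moments and one combination of them:

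$$
I=\int_m^\infty\! d\omega\,p\,(n_++n_-),\qquad L=\int_m^\infty\! d\omega\,\frac{n_++n_-}{p},\qquad
\chi\equiv\dot r=\frac{2I+m^2L}{2\pi^2}. \tag{3.2}
$$

The $\overline{\rm MS}$ scale $\bar\Lambda$ enters through $\ell=\ln(\bar\Lambda^2/m^2)$ and $\ell_T=\ln[\bar\Lambda e^{\gamma_E}/(4\pi T)]$.

The gluon propagator is $\mathcal D_{\alpha\beta}=\delta_{\alpha\beta}/K^2+\xi K_\alpha K_\beta/K^4$. The 1-loop terms are then [2]

$$
\begin{aligned}
\Pi(0)&=g^2\Big[(d-1)^2N\widehat Z_1+\sum_i\chi_i\Big],\\
\Pi'(0)&=g^2\Big\{\Big[\xi(d-3)-\frac{d^2-5d+28}{6}\Big]N\widehat Z_2+\sum_i\Big(\frac{2Z_2}{3}+\frac{\ddot Z_1}{6}\Big)_i\Big\},
\end{aligned}\tag{3.3}
$$

where $i$ runs over the $N_f$ flavours. These expressions follow from spatial partial integrations at fixed $p_0$, so they remain valid for $\mu\ne0$. The bare coupling is $g^2[1+g^2(2N_f-11N)/(48\pi^2\epsilon)]$. At $\xi=0$, this counterterm and $-\Pi'(0)$ together multiply the leading term by the finite factor

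$$
1+\frac{g^2}{(4\pi)^2}\Big[\frac N3(22\ell_T-1)-\frac23\sum_j(\ell-2L-\ddot I)_j\Big]. \tag{3.4}
$$

Quarks appear in a single 2-loop vacuum diagram,
$X=-\frac12\int_{P,Q}{\rm tr}[\gamma_\alpha S(P)\gamma_\beta S(Q)]\mathcal D_{\alpha\beta}$, with $S(P)=(i\gamma\cdot P+m)^{-1}$. The numerator of its $\xi$-independent trace is $2(d-1)(\Delta_P+\Delta_Q-K^2)+8m^2$. For the rest we use $S(P)\,i\gamma\cdot K\,S(Q)=S(Q)-S(P)$. This gives

$$
\begin{aligned}
X={}&(d-1)\big\{Z_1(\mu_1)Z_1(\mu_2)-[Z_1(\mu_1)+Z_1(\mu_2)]\widehat Z_1(\nu)\big\}-4m^2H\\
&-\tfrac12\,\xi\,[r(\mu_1)-r(\mu_2)]\,\partial_\nu\widehat Z_1(\nu).
\end{aligned}\tag{3.5}
$$

By eqs. (2.5) and (A.2), the last term contributes $g^4N\xi(d-3)\widehat Z_2\chi$. This cancels the $\xi$-dependence of $-g^2\chi\,\Pi'(0)$, and we may set $\xi=0$.

The mixed derivative of $H$ is given in eq. (A.7). Using $(d-1)Z_1^{\rm vac}+2m^2Z_2^{\rm vac}=0$, we find

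$$
\partial_1\partial_2X=\frac{4\chi}{(4\pi)^2}+\frac{16\,\Psi^A}{(4\pi)^4},\qquad
\Psi^A\equiv2\dot I^2+m^2(2L-W). \tag{3.6}
$$

In terms of the rapidity $\theta$, with $\omega=m\cosh\theta$, the double integral appearing here is

$$
W=\frac14\sum_{\sigma,\sigma'=\pm}\int_{-\infty}^{\infty}\!d\theta\,d\theta'\;
\frac{[\sigma n_\sigma(\theta)-\sigma'n_{\sigma'}(\theta')]^2}{\cosh(\theta-\theta')-\sigma\sigma'} . \tag{3.7}
$$

Its integrand is smooth and non-negative.

The $C_F$ part requires only $X(\mu,\mu)$. Its terms linear in the quark distribution and free of the gluon distribution sum to $-m^2t\,(12/\epsilon+12\ell+16)/(4\pi)^2$, where $t$ is the thermal part of $Z_1$. The pole is cancelled by the counterterm $\delta m^2=-6g^2C_Fm^2/[(4\pi)^2\epsilon]$. The derivative of $H$ factorizes according to eq. (A.8), and therefore

$$
(\partial_1+\partial_2)^2X\to\frac{64\,\Psi^F}{(4\pi)^4},\qquad
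\Psi^F\equiv\partial_\mu\Big\{\dot I\Big[I-m^2L+\frac{\pi^2T^2}3+m^2\Big(1+\frac{3\ell}4\Big)\Big]\Big\}. \tag{3.8}
$$

A complex scalar is treated in the same way. Using $(P+Q)^2=2\Delta_P+2\Delta_Q-K^2-4m^2$, its two diagrams sum at $\xi=0$ to

$$
X=\tfrac12Z_1(\mu_1)Z_1(\mu_2)+\tfrac12(d-1)[Z_1(\mu_1)+Z_1(\mu_2)]\widehat Z_1(\nu)+2m^2H . \tag{3.9}
$$

All frequencies are now bosonic, which amounts to $n_F\to-n_B$ in appendix A. The scalar contributes $g^2T_R(2Z_2-\ddot Z_1)/6$ to $\Pi'(0)$. Its 1-loop potential and the $\xi$-dependent part of its $X$ are both $-\frac12$ times the fermionic expressions, so $\xi$ cancels as before.

### 3.2. Electroweak exchange

In this subsection the plasma has zero net densities and is in the Higgs phase, with vacuum expectation value $v$. Electroweak bosons are colourless, so eq. (2.4) applies, with an auxiliary $\mu$ common to all quarks.

We renormalize the quark masses on shell with respect to electroweak loops, vacuum tadpoles included. In the decomposition (A.4), a term whose only cut is a quark line is a thermal tadpole times the real part of the on-shell self-energy. The counterterm removes it. Terms without a quark cut do not depend on $\mu$. Only the finite terms with two cuts are left, and we can set $d=3$.

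Let $t_j$ be the thermal tadpole of particle $j$, let $H^{(2)}$ be given by eq. (A.5), and put

$$
U_{123}=t_1t_2-(t_1+t_2)t_3+(m_1^2+m_2^2-m_3^2)H^{(2)}_{123}. \tag{3.10}
$$

This is the two-cut part of the sunset with numerator $-2P\cdot Q$. Every Dirac trace in the Feynman gauge is a linear combination of $P\cdot Q$ and $m_1m_2$, so that

$$
\begin{aligned}
Y_{\rm ew}={}&\sum_q\frac{m_q^2}{v^2}\Big[U_{qqh}+2m_q^2H^{(2)}_{qqh}+U_{qqZ}-2m_q^2H^{(2)}_{qqZ}\Big]\\
&+\sum_q\sum_{B=\gamma,Z}\Big[(g_L^2+g_R^2)U_{qqB}-8g_Lg_Rm_q^2H^{(2)}_{qqB}\Big]\\
&+\sum_{u,d}|V_{ud}|^2\Big\{g_2^2\,U_{udW}+\frac2{v^2}\Big[(m_u^2+m_d^2)U_{udW}-4m_u^2m_d^2H^{(2)}_{udW}\Big]\Big\}.
\end{aligned}\tag{3.11}
$$

The first line comes from the Higgs and the neutral Goldstone boson, the second from the neutral vectors, and the third from the $W$ and the charged Goldstone boson. For the photon $g_L=g_R=eQ_q$. For the $Z$, $g_{L,R}=(g_1^2+g_2^2)^{1/2}(T^3_{L,R}-Q_q\sin^2\theta_w)$.

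There is also a diagram in which a zero-momentum Higgs line joins the quark loop to a second thermal loop. It shifts $v$ by $-V'_{\text{1-loop}}(v)/m_h^2$, that is

$$
\frac{\delta v}{v}=-\frac{\frac32m_h^2t_h+(3m_Z^2+\frac12m_h^2)t_Z+(6m_W^2+m_h^2)t_W-4\sum_fm_f^2t_f}{m_h^2v^2}, \tag{3.12}
$$

where $f$ runs over leptons and over quarks of each colour. Appendix C shows that the combined effect of eqs. (3.11) and (3.12) is gauge independent.

### 3.3. A heavy quark at three loops

We return to QCD, with $n_l$ massless flavours at chemical potentials $\mu_i$, and one flavour of mass $M\gg T,|\mu_i|$ at zero density. Up to exponentially small terms, the heavy flavour can be integrated out in vacuum. This yields $n_l$-flavour QCD, whose coupling we now call $g$, and a series of local operators. The same strategy has been used for the photon gas [13]; 1-loop effects of dimension-6 operators on electroweak dimensional reduction were studied in ref. [14].

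Equation (2.2) is an on-shell condition, so operators that vanish by the equations of motion can be removed [15]. The remaining ones contain $j\ge3$ field strengths or quark fields, with any number of covariant derivatives. By parity and chiral symmetry, the only one with $j=3$ is $f^{abc}F^aF^bF^c$.

An operator with $j$ fields is loop-induced and has a coefficient of $O(g^j)$. It enters $V$ and $\Pi'$ no earlier than at order $g^j$, or $g^{j+1}$ if $j$ is odd. For $m_E^2$ at $O(g^6)$ we need $V$ (at fixed $a$) and $\Pi'$ at $O(g^4)$, and $\Pi''$ at $O(g^2)$. Hence only single insertions with $j=3,4$ matter, and none contributes to $m_E^2$ at lower orders.

**Dimension 6.** With $\kappa=g^2/(32\pi^2M^2)$, the Euclidean operators are (see appendix B)

$$
\mathcal L_6=\frac{2\kappa g^2}{15}\Big(\sum_i\bar\psi_i\gamma_\alpha T^a\psi_i\Big)^2-\frac{\kappa g}{90}f^{abc}F^a_{\alpha\beta}F^b_{\beta\rho}F^c_{\rho\alpha}. \tag{3.13}
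$$

The 4-quark operator has two contractions. The direct one follows from $-ig\langle\bar\psi_i\gamma_0T^a\psi_i\rangle=g^2\chi_iA_0^a$. The exchange contraction is the diagram $X$ with $\mathcal D_{\alpha\beta}\to\frac{4\kappa}{15}\delta_{\alpha\beta}$. The gluonic operator does not contribute to $V$, but it does contribute to $\Pi'$, as shown in appendix B. The three effects are, in this order,

$$
\delta\Pi(0)=-\frac{4\kappa g^4}{15}\Big(\sum_i\chi_i\Big)^2,\qquad
\delta X=\frac{4\kappa}{15}\,r(\mu_1)r(\mu_2),\qquad
\delta\Pi'(0)=\frac{\kappa g^2NT^2}{90}. \tag{3.14}
$$

**Higher dimensions: the potential.** At order $M^{-2n}$ with $n\ge2$, only 4-field operators contribute. Their expectation value is a product of two tadpoles, which are finite at $d=3$. Terms proportional to an inverse propagator are scaleless, so both lines are on shell. This gives the forward-scattering form [16]

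$$
\delta V=-\frac12\sum_{A,B}\int\!\frac{d^3\mathbf k}{(2\pi)^32k}\frac{d^3\mathbf k'}{(2\pi)^32k'}\,n_A(k)\,n_B(k')\,\mathcal M_{AB}(s). \tag{3.15}
$$

Here $A,B$ label species, helicity and colour, and $s=2(kk'-\mathbf k\cdot\mathbf k')$.

The operators themselves need not be constructed. The $O(g^4)$ heavy-loop amplitude contains $t$-channel gluon exchange, which is at most linear in $s$. The remainder has a smooth forward limit, cuts only for $|s|>4M^2$, and at most logarithmic growth. Cauchy's theorem, crossing and the optical theorem thus fix every coefficient with $n\ge2$:

$$
\mathcal M_{AB}\supset\sum_{n\ge2}s^n\big[\sigma^{(n)}_{AB}+(-1)^n\sigma^{(n)}_{A\bar B}\big],\qquad
\sigma^{(n)}_{AB}=\frac1\pi\int_{4M^2}^\infty\frac{ds}{s^n}\,\sigma_{AB}(s), \tag{3.16}
$$

where $\sigma_{AB}$ is the tree-level cross section for producing a heavy pair.

The angular average of $s^n$ is $(4kk')^n/(n+1)$. The radial integrals combine into

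$$
b_n(\nu)=\int_0^\infty\!\frac{dk\,k^{n+1}}{4\pi^2}\big[n_B(k-\nu)+(-1)^nn_B(k+\nu)\big] \tag{3.17}
$$

for gluons, and into the same expression with $n_F$ and $\mu$, called $q_n(\mu)$, for quarks. Let $b_{n,A}$ stand for whichever of the two belongs to state $A$. Charge conjugation gives $\sigma_{\bar A\bar B}=\sigma_{AB}$, and hence

$$
\delta V=-\sum_{n\ge2}\frac{4^{n-1}}{n+1}\sum_{A,B}\sigma^{(n)}_{AB}\,b_{n,A}\,b_{n,B}. \tag{3.18}
$$

To evaluate the moments, introduce for the production process $\tau=(M^2-t)/s$, $y=\tau(1-\tau)$ and $z=M^2/(sy)$. Then

$$
\sigma^{(n)}=\frac1{16\pi^2M^{2n}}\int_0^1\!d\tau\int_0^1\!dz\;z^{n-1}y^n\,|\mathcal A|^2 . \tag{3.19}
$$

The amplitudes $\mathcal A$ are standard [17]:

- For $q_k\bar q_l$ of equal flavour, the square summed over spins and final colours is $4g^4(1-2y+2yz)\sum_c|T^c_{kl}|^2$.
- For two gluons, $\mathcal A$ is $g^2[(1-\tau)T^aT^b+\tau T^bT^a]$ times an Abelian amplitude, whose spin-summed square is $8[1-2y+4yz(1-z)]/y$.

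The squared gluonic colour factor sums to $\frac12d_A(C_F-Ny)$, of which $C_F/2$ belongs to singlet final states. The product of the two adjoint charges equals $-N$ in the singlet and $-N/2$ in the adjoint channel. Weighted with this product, the colour sum becomes $-\frac18d_AN^2(1-2y)$.

All integrals now reduce to $y_k\equiv\int_0^1d\tau\,y^k=(k!)^2/(2k+1)!$. Define

$$
w_{n,k}=\frac{y_k}n-\frac{2(n^2+n+2)\,y_{k+1}}{n(n+1)(n+2)},\qquad
S_n=C_Fw_{n,n-1}-Nw_{n,n},\qquad S_n'=w_{n,n-1}-2w_{n,n}. \tag{3.20}
$$

For gluons with chemical potentials $ia_A$, colour invariance then implies

$$
\sum_{A,B}\sigma^{(n)}_{AB}\,\{1,\;a_A^2,\;a_Aa_B\}=\frac{g^4}{4\pi^2M^{2n}}\Big\{d_AS_n,\;\;g^2A_0^2NS_n,\;\;-\tfrac14g^2A_0^2N^2S_n'\Big\}. \tag{3.21}
$$

This suffices for expanding eq. (3.18) to second order in $A_0$. For each quark flavour, eq. (3.18) has the form of eq. (2.5), with

$$
\delta X=-\frac{2g^2(-1)^n4^{n-1}y_{n+1}}{\pi^2\,n(n+1)M^{2n}}\;q_n(\mu_1)\,q_n(\mu_2). \tag{3.22}
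$$

Since $r=2q_1$, setting $n=1$ reproduces the $\delta X$ obtained independently in eq. (3.14).

**Higher dimensions: the kinetic term.** A 4-field operator contributes to $\Pi'(0)$ at $O(g^4)$ only if two of its fields are undifferentiated background field strengths. The other two close into a loop with an on-shell momentum $K=(ik,\mathbf k)$. The only non-vanishing scalar that contains $K$ is $(F^a_{\alpha\beta}K_\beta)^2$, and dimensional analysis then selects $n=2$.

Its coefficient is fixed by the self-energy of an on-shell gluon, which is minus the thermal average of the forward amplitude. By eqs. (3.16) and (3.21), $\sum_B\mathcal M_{AB}=s^2g^4S_2/(4\pi^2M^4)$. Quarks do not contribute, because $\sigma_{gq}=0$ at this order. Thus

$$
\delta\mathcal L=-\frac{g^4S_2}{2\pi^2M^4}\int\!\frac{d^3\mathbf k\;n_B(k)}{(2\pi)^32k}\,(F^a_{\alpha\beta}K_\beta)^2
\quad\Rightarrow\quad\delta\Pi'(0)=\frac{g^4S_2T^4}{90M^4}. \tag{3.23}
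$$

In the last step we used that $(F_{\alpha\beta}K_\beta)^2$ averages to $-\frac23k^2(\nabla A_0)^2$ for a static electric field.

## 4. Results

### 4.1. Two loops, arbitrary masses and chemical potentials

Let $\chi_{\rm tot}=NT^2/3+\sum_i\chi_i$. Combining eqs. (3.4), (3.6) and (3.8) with the purely gluonic term of ref. [6], we obtain

$$
\boxed{\;\begin{aligned}
m_E^2={}&g^2\chi_{\rm tot}\Big\{1+\frac{g^2}{(4\pi)^2}\Big[\frac N3(22\ell_T+5)-\frac23\sum_j(\ell-2L-\ddot I)_j\Big]\Big\}\\
&+\frac{8g^4}{(4\pi)^4}\sum_i\big(N\Psi^A_i-4C_F\Psi^F_i\big)+O(g^6),
\end{aligned}\;}\tag{4.1}
$$

where the coupling and the masses are $\overline{\rm MS}$ parameters.

Both known limits are contained in eq. (4.1). For $m\to0$ we have $I=\pi^2T^2/6+\mu^2/2$ and $\ell-2L\to2\ln\frac{\bar\Lambda}{4\pi T}-2\,{\rm Re}\,\psi(\frac12+\frac{i\mu}{2\pi T})$, with $\psi$ the digamma function. This gives the result of ref. [7].

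For $\mu=0$, use the identity

$$
\frac{\sinh^2\theta+\sinh^2\theta'}{(\cosh\theta-\sigma\cosh\theta')^2}=1+\sum_\pm\frac{\sigma}{\cosh(\theta\pm\theta')-\sigma},\qquad\sigma=\pm1 . \tag{4.2}
$$

It turns the last two terms of eq. (4.4) of ref. [2] into $-8m^2W/(4\pi)^4$. Equations (4.1)–(4.6) of that paper then agree exactly with our result.

A new closed form follows for degenerate quarks, $T\ll\mu-m$. With $p_F=\sqrt{\mu^2-m^2}$ we have $L=\ln[(\mu+p_F)/m]$ and $I=(\mu p_F-m^2L)/2$, while $W$ is given in eq. (A.9). Up to terms that vanish as $T\to0$,

$$
\begin{aligned}
\chi&=\frac{\mu p_F}{2\pi^2},\qquad \ell-2L-\ddot I=2\ln\frac{\bar\Lambda}{\mu+p_F}-\frac\mu{p_F},\\
\Psi^A&=2p_F^2+2m^2\Big[\ln\frac{\pi T(\mu+p_F)}{e^{\gamma_E}p_F^2}-1\Big],\\
\Psi^F&=\frac{3\mu^2-4m^2}2+\frac{\mu m^2}{p_F}\Big[1+\frac32\ln\frac{\bar\Lambda}{\mu+p_F}\Big].
\end{aligned}\tag{4.3}
$$

The quark mass thus generates an additional logarithm of $T$. Dimensional reduction itself still requires $m_E\ll2\pi T$.

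For a complex scalar with $m\gg gT$ and $|\mu|<m$, define $I$, $L$ and $W$ with $n_B$ in place of $n_F$, and let $\chi=(2I+m^2L)/(2\pi^2)$. Its gauge interactions add $T_R\chi$ to $\chi_{\rm tot}$ and $-\frac13T_R(\ell+2L-2\ddot I)$ to the square bracket of eq. (4.1). By eq. (3.9), they also add to $m_E^2$ the term

$$
\frac{8g^4T_R}{(4\pi)^4}\Big(N\big[\dot I^2+m^2(2L+W)\big]-2C_R\,\partial_\mu\Big\{\dot I\Big[I+2m^2L+\frac{2\pi^2T^2}3+\frac{m^2(3\ell+7)}4\Big]\Big\}\Big). \tag{4.4}
$$

### 4.2. Two loops, electroweak part

At zero density, the complete 2-loop Standard Model result in the Higgs phase is eq. (4.1) plus

$$
\boxed{\;\delta_{\rm ew}m_E^2=-\frac{g^2}2\,\ddot Y_{\rm ew}-\frac{8g^2}{(4\pi)^2}\,\frac{\delta v}v\sum_qm_q^2\ddot I_q\;}\tag{4.5}
$$

evaluated at $\mu=0$, with $Y_{\rm ew}$ and $\delta v$ from eqs. (3.11) and (3.12).

If we keep only the physical Higgs exchange and set $m_h=0$, we recover the coefficient $\Phi^{(7)}$ of ref. [2], apart from its vacuum term, which the on-shell mass absorbs.

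If instead we omit $\delta v$ and send all masses to zero at fixed couplings, then $\ddot U\to T^2/(4\pi)^2$. Keeping only the top Yukawa coupling $h_t$, this gives

$$
\delta_{\rm ew}m_E^2\to-\frac{g^2T^2}{(4\pi)^2}\Big(h_t^2+\frac94g_2^2+\frac{11}{12}g_1^2\Big). \tag{4.6}
$$

The first two coefficients, $-0.0063$ and $-0.014$, agree with the symmetric-phase values in eq. (30) of ref. [10]. The physical Higgs exchange retained in ref. [2] supplies only one quarter of the $h_t^2$ term.

### 4.3. Three loops, all orders in $T/M$

Inserting the results of sec. 3.3 into eq. (2.2) yields the asymptotic expansion

$$
\boxed{\;m_E^2=m_E^2\big|_{n_l\ \text{massless flavours}}+\frac{g^6}{\pi^2}\sum_{n\ge1}\frac{C_n}{M^{2n}}+O(g^8),\;}\tag{4.7}
$$

up to terms exponentially small in $M/T$. With $\chi_{\rm tot}$ and all flavour sums referring to the light theory, the coefficients are

$$
\begin{aligned}
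C_1&=\mathcal Q_1-\frac{NT^2\chi_{\rm tot}}{2880}-\frac1{120}\Big(\sum_i\chi_i\Big)^2,\\
C_n&=\mathcal Q_n+\mathcal G_n-\delta_{n2}\,\frac{\pi^2T^4S_2\,\chi_{\rm tot}}{90}\qquad(n\ge2),\\
\mathcal Q_n&=\frac{(-1)^n4^{n-1}y_{n+1}}{n(n+1)}\sum_i\big[2C_F\,q_n\ddot q_n+(2C_F-N)\,\dot q_n^2\big]_{\mu=\mu_i},\\
\mathcal G_n&=\frac{4^{n-1}N}{2(n+1)}\Big[S_n\,b_n\ddot b_n-\frac N4S_n'\,\dot b_n^2\Big]_{\nu=0}.
\end{aligned}\tag{4.8}
$$

Each $C_n$ is an explicit polynomial in $T$ and the $\mu_i$. Indeed, $\dot b_n=(n+1)b_{n-1}$, $\dot q_n=(n+1)q_{n-1}$ and $q_0=T^2/24+\mu^2/(8\pi^2)$. At zero argument the odd moments vanish, and the even ones are $b_n=(n+1)!\,\zeta(n+2)T^{n+2}/(2\pi^2)$ and $q_n=(1-2^{-n-1})b_n$.

At zero density the first two corrections are

$$
\begin{aligned}
\delta m_E^2={}&-\frac{g^6T^4}{17280\,\pi^2M^2}\big[2N^2+(4C_F-N)n_l+4n_l^2\big]\\
&+\frac{g^6T^6}{M^4}\Big[\frac{4N-n_l}{540}\Big(\frac{11C_F}{180}-\frac N{84}\Big)+\frac{C_Fn_l}{14400}\Big]+\dots
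\end{aligned}\tag{4.9}
$$

For $N=3$ and $n_l=5$ this becomes

$$
\delta m_E^2=g^6T^2\Big[-\frac{389}{51840\,\pi^2}\frac{T^2}{M^2}+\frac{77}{72900}\frac{T^4}{M^4}+\dots\Big]. \tag{4.10}
$$

The coefficients are small. Within QCD they are nevertheless the leading effect of the heavy quark for $M/T\to\infty$, once the coupling has been matched.

The normalization can be tested in QED, where $g\to e$, $d_A\to1$ and $S_2\to2w_{2,1}=11/90$. Equation (3.18) then gives $\delta V=-22\pi^4\alpha^2T^8/(30375M^4)$, and eq. (3.23) gives $\delta\Pi'=44\pi^2\alpha^2T^4/(2025M^4)$. These are the known corrections to the free energy and the refractive index of a photon gas [13].

## 5. Conclusions and outlook

We have extended the mass dependence of the QCD Debye mass to finite density and to coloured scalars, eqs. (4.1) and (4.4), and to the full electroweak sector, eq. (4.5). At 3-loop order we have obtained the complete series of heavy-quark power corrections, eqs. (4.7) and (4.8). Working with the potential of a constant $A_0$ avoids the infrared-divergent master sum-integral of ref. [2], and provides an independent analytic confirmation of that computation.

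Some limitations remain. Terms of order $g^6e^{-M/T}$ have not been determined, so the 3-loop result does not cover the region $M\sim\pi T$ itself. Equation (4.5) assumes $|\delta v|\ll v$; close to the electroweak crossover the Higgs field is light and should be kept in the effective theory. Model-dependent Yukawa and quartic couplings of coloured scalars are not part of eq. (4.4). We have not carried out a numerical evaluation of the integrals.

## Appendix A. Master sum-integrals

### A.1. 1-loop structures

The thermal part of $Z_1$ is $t=\mp4I/(4\pi)^2$. The upper sign applies to fermions, and the lower one to bosons, for which $I$ contains $n_B$. For fermions, using $\partial I/\partial m^2=-L/2$,

$$
Z_1=-\frac{m^2(1/\epsilon+\ell+1)+4I}{(4\pi)^2},\qquad Z_2=\frac{1/\epsilon+\ell-2L}{(4\pi)^2}. \tag{A.1}
$$

Spatial partial integration gives $\int_Pp_0^2/\Delta_P^{j+1}=(1-\frac d{2j})Z_j-m^2Z_{j+1}$. Since $\partial_\mu=i\partial_{p_0}$, it follows that $\chi=-2[(d-1)Z_1+2m^2Z_2]$ and $\ddot Z_1=2[(d-3)Z_2+4m^2Z_3]$. In the massless bosonic case,

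$$
\widehat Z_1(\nu)=\widehat Z_1+(d-3)\widehat Z_2\,\nu^2+\dots,\qquad \widehat Z_1=\frac{T^2}{12},\qquad\widehat Z_2=\frac{1/\epsilon+2\ell_T}{(4\pi)^2}. \tag{A.2}
$$

Terms of $O(\epsilon)$ have been omitted in the explicit values.

### A.2. The 2-loop sunset

Consider three lines with masses $m_j$, whose incoming momenta and chemical potentials sum to zero. Let $\eta_{j\sigma}$ be $n_B(\omega_j-\sigma\mu_j)$ for a boson and $-n_F(\omega_j-\sigma\mu_j)$ for a fermion. In imaginary time the propagators are $e^{\mu_j\tau}\sum_\sigma(\eta_{j\sigma}+\frac{1+\sigma}2)e^{-\sigma\omega_j\tau}/(2\omega_j)$. Integrating their product over $0<\tau<1/T$ performs both Matsubara sums:

$$
\sum_{\sigma_1,\sigma_2,\sigma_3}\frac{\sigma_1\sigma_2\sigma_3}{8\omega_1\omega_2\omega_3}\;
\frac{\frac14+\sum_{j<k}\sigma_j\sigma_k(\eta_{j\sigma_j}+\frac12)(\eta_{k\sigma_k}+\frac12)}{\sigma_1\omega_1+\sigma_2\omega_2+\sigma_3\omega_3}. \tag{A.3}
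$$

This expression is regular where the denominator vanishes, so we may take principal values term by term. Sorting by the number of distributions ("cuts") gives

$$
H=H^{\rm vac}+\sum_jt_j\,\mathcal B_j+H^{(2)}. \tag{A.4}
$$

Here $\mathcal B_j$ is the real part of the vacuum bubble of the other two lines at $P^2=-m_j^2$.

In the two-cut terms, the sum over the sign of the uncut line $l$ restores its propagator. The angular integration then yields

$$
H^{(2)}=\frac4{(4\pi)^4}\sum_{j<k}\sum_{\sigma,\sigma'}\int_{m_j}^\infty\!d\omega\int_{m_k}^\infty\!d\omega'\;\eta_{j\sigma}\eta_{k\sigma'}
\ln\left|\frac{m_l^2-m_j^2-m_k^2-2\sigma\sigma'\omega\omega'+2pp'}{m_l^2-m_j^2-m_k^2-2\sigma\sigma'\omega\omega'-2pp'}\right|. \tag{A.5}
$$

In eq. (3.11) the incoming chemical potentials are $(\mu,-\mu,0)$.

### A.3. Derivatives with respect to the chemical potentials

For gluon exchange the masses are $(m,m,0)$ and the incoming chemical potentials are $(\mu_1,-\mu_2,-\nu)$. The bubbles are $\mathcal B_{1,2}=(1/\epsilon+\ell+2)/(4\pi)^2$ and $\mathcal B_3=Z_2^{\rm vac}$.

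In the quark–gluon terms of eq. (A.5), the logarithm equals $-2\sigma\sigma'\theta$. The gluon integral therefore factorizes:

$$
\int_0^\infty dk\,[n_B(k+\nu)-n_B(k-\nu)]=\nu-i\pi T\,{\rm sgn}({\rm Im}\,\nu).
$$

The second term is the soft zero-mode contribution, which is dropped. With $E=\sigma\omega$, $x=EE'-m^2$ and $\Theta(\mu)=\int d\omega\,\theta\,(n_+-n_-)$, we are left with

$$
(4\pi)^4H^{(2)}=8\nu\,[\Theta(\mu_1)-\Theta(\mu_2)]+4\sum_{\sigma,\sigma'}\int\! d\omega\,d\omega'\,n_\sigma(\omega;\mu_1)\,n_{\sigma'}(\omega';\mu_2)\,\mathcal K,
\qquad\mathcal K=\ln\left|\frac{x+pp'}{x-pp'}\right|. \tag{A.6}
$$

The kernel has only an integrable logarithmic singularity. Partial integration gives $\dot\Theta=L$. Hence, at $\mu_1=\mu_2$,

$$
\partial_1\partial_2H=-2(d-3)\widehat Z_2Z_2^{\rm vac}+\frac{4W-16L}{(4\pi)^4},\qquad
W=\sum_{\sigma,\sigma'}\int\! d\omega\,d\omega'\,\dot n_\sigma\dot n_{\sigma'}\,\mathcal K . \tag{A.7}
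$$

To obtain eq. (3.7), note that $\dot n_\sigma\,d\omega=-\sigma\,\partial_\theta n_\sigma\,d\theta$. Also $\sigma\sigma'\mathcal K=k(\theta+\theta')-k(\theta-\theta')$, with $k(\theta)=\ln(\cosh\theta-\sigma\sigma')$. Extending both rapidities to the real line,

$$
W=\frac14\sum_{\sigma,\sigma'}\sigma\sigma'\int_{-\infty}^\infty\! d\theta\,d\theta'\;k(\theta-\theta')\,\partial_\theta\partial_{\theta'}[\sigma n_\sigma(\theta)-\sigma'n_{\sigma'}(\theta')]^2 .
$$

Now integrate by parts twice, using $k''=-\sigma\sigma'/(\cosh\theta-\sigma\sigma')$. The boundary terms are proportional to $\sigma\sigma'\int d\theta\,(n_\sigma^2+n_{\sigma'}^2)$ and cancel in the sum over signs.

For the diagonal derivative, $\dot n_\sigma=-\partial_En_\sigma$, and $\mathcal K$ vanishes at $p=0$ and at $p'=0$. We may thus move the derivatives onto the kernel. From $(\partial_E+\partial_{E'})(x\pm pp')=\pm(E+E')(x\pm pp')/(pp')$ we get $(\partial_E+\partial_{E'})\mathcal K=2(E+E')/(pp')$. Since $\sum_\sigma\int d\omega\,n_\sigma E/p=\dot I$, the result factorizes:

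$$
\partial_\mu H^{(2)}(\mu,\mu)=\frac{16\,L\,\dot I}{(4\pi)^4}. \tag{A.8}
$$

Finally, let $T\ll\mu-m$. Only $\dot n_+$ survives, and it is a normalized distribution peaked at $\omega=\mu$. The kernel is $\mathcal K=2\ln[(x+pp')/(m|\omega-\omega'|)]$. The variable $(\omega-\omega')/T$ has the characteristic function $\varphi(u)=(\pi u/\sinh\pi u)^2$, for which

$$
\int_0^\infty du\,u^{\delta-1}\varphi(u)=(2\pi)^{-\delta}\,\Gamma(2+\delta)\,\zeta(1+\delta)=\frac1\delta+1-\ln2\pi+O(\delta).
$$

The mean logarithm of the modulus of this variable is $-\gamma_E$ minus the finite part of this integral, that is $\ln2\pi-\gamma_E-1$. Therefore

$$
W\to2\ln\frac{e^{\gamma_E}p_F^2}{\pi mT}+2 . \tag{A.9}
$$

## Appendix B. Dimension-6 operators

Let $D=\partial-igA$, $\Omega_{\alpha\beta}=[D_\alpha,D_\beta]$, $J_\beta=[D_\alpha,\Omega_{\alpha\beta}]$ and $\Omega^3=\Omega_{\alpha\beta}\Omega_{\beta\rho}\Omega_{\rho\alpha}$. Up to total derivatives, the third heat-kernel coefficient of $-(D^2+\mathcal E)$ is [18]

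$$
{\rm tr}\Big[-\frac{J^2}{60}+\frac{\Omega^3}{90}-\frac{(D\mathcal E)^2}{12}+\frac{\mathcal E^3}6+\frac{\mathcal E\Omega^2}{12}\Big].
$$

For a Dirac fermion it enters the Lagrangian with the factor $1/(32\pi^2M^2)$, and $\mathcal E=\frac12\gamma_\alpha\gamma_\beta\Omega_{\alpha\beta}$. The spinor traces turn $(D\mathcal E)^2$ into $-4J^2+8\Omega^3$ and $\mathcal E^3$ into $4\Omega^3$. We recover the known operators [19],

$$
\mathcal L_6=\frac{{\rm tr}\big[\frac2{15}J^2+\frac1{45}\Omega^3\big]}{(4\pi)^2M^2}
=-\frac{2\kappa}{15}(D_\alpha F_{\alpha\beta})^2+\lambda g f^{abc}F^a_{\alpha\beta}F^b_{\beta\rho}F^c_{\rho\alpha},\qquad\lambda=-\frac\kappa{90}. \tag{B.1}
$$

The equation of motion $(D_\alpha F_{\alpha\beta})^a=-ig\sum_i\bar\psi_i\gamma_\beta T^a\psi_i$ converts this into eq. (3.13).

Let $\phi_\alpha$ be the quantum gluon field and $G_{\alpha\beta}=D_\alpha\phi_\beta-D_\beta\phi_\alpha$. Every propagator below ends on a $G$, which removes its $\xi$-dependent part to the order needed.

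**Potential.** In a constant background the cubic operator has the vertices $\lambda gf^{abc}G^a_{\alpha\beta}G^b_{\beta\rho}G^c_{\rho\alpha}$ and $3\lambda g^2f^{abc}f^{ade}\phi^d_\alpha\phi^e_\beta G^b_{\beta\rho}G^c_{\rho\alpha}$. Define

$$
R=g^2\sum_{a,b,c}|f^{abc}|^2\int_{K_1,K_2}\frac{K_1\cdot K_2}{K_1^2K_2^2},
$$

in the colour basis that diagonalizes the background. This is a product of tadpoles and is finite at $d=3$.

Contracting the first vertex with the Yang–Mills vertex gives a sunset with the numerator

$$
-6(d-1)\lambda\,[K_1^2K_2^2-(K_1\cdot K_2)^2]=\tfrac32(d-1)\lambda\Big[\sum_jK_j^4-2\sum_{j<k}K_j^2K_k^2\Big].
$$

The mixed terms are scaleless, and each $K_j^4$ yields $2R$. The sunset therefore equals $9(d-1)\lambda R$. The two non-vanishing contractions of the second vertex give $3d\lambda R$ and $-3d^2\lambda R$. The total is $-3(d-1)(d-3)\lambda R$, which vanishes at $d=3$.

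**Kinetic term.** The relevant vertex is $-3\lambda\,G^b_{\beta\rho}\Omega^{bc}_{\alpha\beta}G^c_{\rho\alpha}$. In terms of the background propagator $\mathcal P$, its expectation value is

$$
3\lambda\,{\rm Tr}\;\Omega_{\alpha\beta}\big[D_\rho\mathcal P_{\alpha\rho}D_\beta-D_\rho\mathcal P_{\alpha\beta}D_\rho-D_\alpha\mathcal P_{\rho\rho}D_\beta+D_\alpha\mathcal P_{\rho\beta}D_\rho\big]. \tag{B.2}
$$

Insert $\mathcal P_{\alpha\beta}=\delta_{\alpha\beta}\mathcal P_0+2\mathcal P_0\Omega_{\alpha\beta}\mathcal P_0+\dots$, where $\mathcal P_0=(-D^2)^{-1}$. To second order in $\Omega$, the relation $[\mathcal P_0,D_\beta]=\mathcal P_0\{D_\rho,\Omega_{\rho\beta}\}\mathcal P_0$ implies

$$
\Omega_{\alpha\beta}D_\alpha\mathcal P_0D_\beta\to\frac{\Omega_{\alpha\beta}^2}{2K^2}-\frac{2(\Omega_{\alpha\beta}K_\beta)^2}{K^4}.
$$

The first term of $\mathcal P$ gives $1-d$ times this expression. The second gives $2\Omega_{\alpha\beta}^2/K^2-4(\Omega_{\alpha\beta}K_\beta)^2/K^4$. Their sum is

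$$
\delta\mathcal L=3\lambda\int_K{\rm tr}\Big[\frac{5-d}2\frac{\Omega_{\alpha\beta}^2}{K^2}+2(d-3)\frac{(\Omega_{\alpha\beta}K_\beta)^2}{K^4}\Big]
\;\overset{d=3}{=}\;-\lambda g^2NT^2\cdot\tfrac14F^a_{\alpha\beta}F^a_{\alpha\beta}, \tag{B.3}
$$

since both sum-integrals are finite. This is the last relation in eq. (3.14).

## Appendix C. Gauge independence of the electroweak part

In an $R_\xi$ gauge, a vector propagator of mass $m_B$ is the unitary-gauge one minus $K_\alpha K_\beta/[m_B^2(K^2+m_\xi^2)]$. Here $m_\xi$ is the gauge-dependent Goldstone mass. Let $t_\xi$ and $H_\xi$ be the thermal tadpole and the two-cut sunset containing this mass.

For a neutral vector current, the Ward identity used in eq. (3.5) leaves an integrand that is odd in $K$. The photon therefore causes no gauge dependence. For the $Z$, the axial part of the longitudinal term and the Goldstone exchange give

$$
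-\frac{m_q^2}{v^2}\big[t_q^2-m_\xi^2H_\xi\big]+\frac{m_q^2}{v^2}\big[t_q^2-2t_qt_\xi-m_\xi^2H_\xi\big]=-\frac{2m_q^2}{v^2}\,t_qt_\xi . \tag{C.1}
$$

For the $W$, the longitudinal numerator is $(2/v^2)[K^2(P^2+Q^2)-(P^2-Q^2)^2]$. Write $m_\pm^2=m_u^2\pm m_d^2$ and $\mathcal R=m_+^2t_ut_d+(m_-^4-m_+^2m_\xi^2)H_\xi$. The two contributions are then

$$
\frac2{v^2}\big[m_-^2(t_d-t_u)t_\xi-\mathcal R\big]+\frac2{v^2}\big[\mathcal R-m_+^2(t_u+t_d)t_\xi\big]=-\frac4{v^2}\,(m_u^2t_u+m_d^2t_d)\,t_\xi . \tag{C.2}
$$

In the Higgs tadpole the longitudinal modes cancel against the ghosts. Each of the three real Goldstone fields contributes $-t_\xi/(2v^2)$ to $\delta v/v$. The shift enters $Y$ as $-4\sum_qm_q^2t_q\,\delta v/v$. By unitarity of the quark mixing matrix, it cancels eqs. (C.1) and (C.2).

## References

[1] S. Kim and M. Laine, arXiv:1609.00474; S. Caron-Huot, Phys. Rev. D 79 (2009) 065039 [0811.1603].

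[2] M. Laine, P. Schicho and Y. Schröder, *A QCD Debye mass in a broad temperature range*, Phys. Rev. D 101 (2020) 023532 [1911.09123].

[3] A.K. Rebhan, Phys. Rev. D 48 (1993) R3967; P. Arnold and L.G. Yaffe, Phys. Rev. D 52 (1995) 7208.

[4] P. Ginsparg, Nucl. Phys. B 170 (1980) 388; T. Appelquist and R.D. Pisarski, Phys. Rev. D 23 (1981) 2305.

[5] L.F. Abbott, Nucl. Phys. B 185 (1981) 189.

[6] E. Braaten and A. Nieto, Phys. Rev. D 53 (1996) 3421 [hep-ph/9510408].

[7] A. Vuorinen, Phys. Rev. D 68 (2003) 054017 [hep-ph/0305183]; see also A. Hart, M. Laine and O. Philipsen, Nucl. Phys. B 586 (2000) 443.

[8] J. Möller and Y. Schröder, JHEP 08 (2012) 025 [1207.1309]; Y. Schröder and M. Váez, arXiv:2608.29844.

[9] I. Ghişoiu, J. Möller and Y. Schröder, JHEP 11 (2015) 121 [1509.08727]; corrected in F. Bernardo, M. Chala, L. Gil and P. Schicho, arXiv:2602.06962.

[10] M. Chala, *Thermal masses in the Standard Model at three loops*, arXiv:2609.33448.

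[11] C.P. Korthals Altes, R.D. Pisarski and A. Sinkovics, Phys. Rev. D 61 (2000) 056007.

[12] Y. Guo and Q. Du, *Two-loop perturbative corrections to the constrained effective potential in thermal QCD*, arXiv:1810.13090.

[13] G. Barton, Phys. Lett. B 237 (1990) 559 and Annals Phys. 205 (1991) 49; X. Kong and F. Ravndal, Nucl. Phys. B 526 (1998) 627 [hep-ph/9803216].

[14] M. Chala and G. Guedes, arXiv:2503.20016.

[15] C. Arzt, Phys. Lett. B 342 (1995) 189.

[16] R. Dashen, S.-k. Ma and H.J. Bernstein, Phys. Rev. 187 (1969) 345.

[17] B.L. Combridge, Nucl. Phys. B 151 (1979) 429; R.K. Ellis, W.J. Stirling and B.R. Webber, *QCD and Collider Physics* (Cambridge, 1996), ch. 10.

[18] D.V. Vassilevich, Phys. Rept. 388 (2003) 279.

[19] B. Henning, X. Lu and H. Murayama, JHEP 01 (2016) 023 [1412.1837].
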